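\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\lo}{\mathrm{log}}
\newcommand{\re}{\mathrm{ref}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}

\title[Slopes of energy functionals]{Slopes of energy functionals in K\"ahler geometry by bounded convergence}
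\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boucksom, Hisamoto and Jonsson showed that the slopes at infinity of the Mabuchi and $J$-functionals, along a ray coming from a test configuration, are given by their non-Archimedean counterparts. We derive this theorem, and its extension to subklt pairs, from Fatou's lemma and the constancy of the degree in a flat family. The proof uses neither Deligne pairings, nor a resolution of the test configuration, nor volume asymptotics.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $X$ be a complex projective manifold of dimension $n$ and $L$ an ample line bundle on $X$. The K\"ahler metrics of constant scalar curvature in $c_1(L)$ correspond to the critical points of the Mabuchi functional $M$ on the space $\cH$ of smooth positive metrics on $L$. Their existence is tied to K-stability through the growth of $M$, measured against Aubin's functional $J$, along rays defined by test configurations. Boucksom, Hisamoto and Jonsson~\cite{BHJ19} expressed this growth in terms of the intersection numbers $M^\NA$ and $J^\NA$ of~\cite{BHJ17}. The purpose of this note is to give a short and elementary proof of their result.

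\begin{thmA}[\cite{BHJ19}]
Suppose that $(\cX,\cL)$ is an ample test configuration for $(X,L)$, and that $\Phi$ is a smooth, strictly positive, $S^1$-invariant metric on $\cL$ in a neighborhood of the central fiber. Then the induced ray $(\phi^s)$ in $\cH$ satisfies
\[
\lim_{s\to+\infty}\frac{M(\phi^s)}{s}=M^\NA(\cX,\cL)
\qquad\text{and}\qquad
\lim_{s\to+\infty}\frac{J(\phi^s)}{s}=J^\NA(\cX,\cL).
\]
\end{thmA}

The total space need not be normal, and the central fiber need not be reduced. We also prove the more general forms of the theorem, \cite[Theorems~3.6 and~4.2]{BHJ19}, which cover the functionals $E$, $I$, $R$ and $H$, semipositive metrics, big and nef line bundles, and subklt pairs. As in~\cite{BHJ19}, one deduces

\begin{corB}
If $M\ge\delta J-C$ on $\cH$ for some $\delta,C>0$, then every normal ample test configuration satisfies $\DF(\cX,\cL)\ge\delta J^\NA(\cX,\cL)$.
\end{corB}

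Special cases of Theorem~A go back to~\cite{DT92,Tia97,PRS08,PT09}. The proof in~\cite{BHJ19} has three ingredients. The test configuration is first resolved, so that its central fiber has simple normal crossings. Following~\cite{PRS08}, the functionals are then written as metrics on Deligne pairings, which are continuous across the singular fiber. This leaves an error term in the entropy part of $M$, namely a relative entropy with respect to a volume form that varies with the fiber. It is controlled by finding the growth of the mass of that volume form, in logarithmic polar coordinates along all strata of the central fiber.

Sj\"ostr\"om Dyrefelt~\cite{SD18} and Dervan--Ross~\cite{DR17} treated K\"ahler classes, where Deligne pairings are not available. Both work on smooth models, and the exact slope of $M$ is obtained in~\cite{SD18} by adapting the estimate of~\cite{BHJ19}. Slope formulas for geodesic rays were later proved in~\cite{Li22,BJ25}. They lie much deeper, and themselves make use of~\cite{BHJ19}; see the survey~\cite{BJ26}.

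\smallskip
Our proof needs none of the three ingredients. After division by $s$, each functional is a sum of integrals $\int_{\cX_\tau}g\,\Theta$, where $\Theta$ is a smooth form on $\cX$. If $g$ is bounded, the limit of such an integral only depends on the behavior of $g$ at general points of the central fiber (Lemma~\ref{lem:conv}). A normal test configuration is already smooth at these points, so there is nothing to resolve.

The main observation is that the entropy $\frac12\int f\log f\,\mu$ can be handled in this way, provided that the reference measure $\mu$ is kept \emph{fixed} on $X$. Since $t\log t\ge-1/e$, replacing $\log f$ with its positive part $\log^+f$ changes the entropy by a bounded amount. Moreover, $s^{-1}\log^+f$ is bounded, simply because rational functions have poles of finite order.

Lemma~\ref{lem:conv} has well-known relatives. When $g$ is continuous on $\cX$, the convergence of $\int_{\cX_\tau}g\,\Theta$ is Stoll's continuity of fiber integrals~\cite{Sto66}. The application to the energy terms, formula~\eqref{eq:mixed} below, is essentially Favre's convergence theorem for Monge--Amp\`ere measures on the hybrid space~\cite{Fav20}, in the mixed form given in~\cite{Iro24}. We do not rely on these results. The lemma is proved directly, by the classical device of applying Fatou's lemma twice~\cite{Pra60}. We have not found its application to the entropy in the literature.

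The method gives the limits asserted in the theorems, but not the $O(\log s)$ remainder that can be extracted from the proof in~\cite{BHJ19}. It has no bearing on Theorem~C of that paper, which is the subject of its erratum.

\medskip
Section~\ref{sec:prelim} fixes notation. Theorem~A and Corollary~B are proved in~\S\ref{sec:slopes}, and pairs are treated in~\S\ref{sec:pairs}.

\section{Functionals and test configurations}\label{sec:prelim}

This section collects the definitions, with the normalizations of~\cite{BHJ17,BHJ19}.

\subsection{Metrics}
Line bundles and metrics are written additively. Thus $|\sigma|_{\phi+u}=|\sigma|_\phi e^{-u}$, and with $dd^c=\frac i\pi\partial\bar\partial$ the curvature $dd^c\phi$ represents the first Chern class. On a singular variety, a function, form or metric is \emph{smooth} if it extends smoothly under local embeddings into $\C^N$. This notion is independent of the embeddings and stable under pull-back.

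We use the following classical fact (see~\cite{Lel57,GH78}). If $\phi_1,\dots,\phi_n$ are smooth metrics on $\Q$-line bundles $L_1,\dots,L_n$ over an $n$-dimensional projective variety $Y$, then
\begin{equation}\label{eq:lelong}
\int_Y dd^c\phi_1\wedge\dots\wedge dd^c\phi_n=(L_1\cdots L_n\cdot Y),
\end{equation}
where the integral is taken over the regular locus and converges absolutely.

We write $\alpha\asymp\beta$ when $\alpha/\beta$ lies between two positive constants.

\subsection{Energy and entropy}\label{sec:func}
Put $V=(L^n)$, $\bar S=-nV^{-1}(K_X\cdot L^{n-1})$ and $\MA(\phi)=V^{-1}(dd^c\phi)^n$. Choose $\phi_\re\in\cH$, and set
\[
\om=dd^c\phi_\re,\qquad \mu=\MA(\phi_\re),\qquad \theta=-\Ric\om.
\]
Note that $\theta$ is the curvature of a smooth metric on $K_X$. For a smooth metric $\phi=\phi_\re+u$ with curvature $\om_\phi$, define
\begin{align*}
E(\phi)&=\frac1{(n+1)V}\sum_{j=0}^n\int_Xu\,\om_\phi^j\wedge\om^{n-j},
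& J(\phi)&=\frac1V\int_Xu\,\om^n-E(\phi),\\
R(\phi)&=\frac1V\sum_{j=0}^{n-1}\int_Xu\,\theta\wedge\om_\phi^j\wedge\om^{n-1-j},
& I(\phi)&=\frac1V\int_Xu\,(\om^n-\om_\phi^n).
\end{align*}
If $\phi$ is semipositive and $\MA(\phi)=f\mu$, its entropy and Mabuchi energy are
\[
H(\phi)=\frac12\int_Xf\log f\,\mu,\qquad M(\phi)=H(\phi)+R(\phi)+\bar SE(\phi).
\]

\subsection{Test configurations}\label{sec:tc}
A test configuration $(\cX,\cL)$ for $(X,L)$ is a flat projective $\C^*$-equivariant morphism $\tau\colon\cX\to\C$, with a linearized $\Q$-line bundle $\cL$ and an identification $(\cX_1,\cL_1)\simeq(X,L)$. Over $\C^*$, the action identifies $(\cX,\cL)$ with $(X,L)\times\C^*$. Extending this product over $\infty$ gives a compactification $(\bar\cX,\bar\cL)\to\P^1$. A metric $\Phi$ on $\cL$ near $\cX_0$ induces the ray $\phi^s=\Phi|_{X\times\{e^{-s}\}}$, $s\gg0$.

Let $p\colon\cX\dashrightarrow X$ be the projection. Pulling back $\cL$ and $\Phi$ to the normalization of the graph of $p$ does not change the ray, and it preserves the smoothness and semipositivity of $\Phi$. We therefore assume from now on that
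\begin{center}
\emph{$\cX$ is normal and $p\colon\bar\cX\to X$ is a morphism,}
\end{center}
and we usually omit $p^*$ from the notation.

Set $K^\lo=K_{\bar\cX/\P^1}+\cX_{0,\red}-\cX_0$, a Weil divisor class. The non-Archimedean functionals of a test configuration are defined on any such model by
\begin{gather*}
E^\NA=\frac{(\bar\cL^{n+1})}{(n+1)V},\qquad
J^\NA=\frac{(\bar\cL\cdot L^n)}V-E^\NA,\qquad
I^\NA=\frac{(\bar\cL\cdot L^n)-((\bar\cL-L)\cdot\bar\cL^n)}V,\\
R^\NA=\frac{(K_X\cdot\bar\cL^n)}V,\qquad
H^\NA=\frac{((K^\lo-K_X)\cdot\bar\cL^n)}V,
\end{gather*}
and $M^\NA=H^\NA+R^\NA+\bar SE^\NA$. By the projection formula, they do not depend on the model.

Write $\cX_0=\sum_Fb_FF$, where $F$ runs over the irreducible components. Away from $\cX_0$ we have canonical isomorphisms $L\simeq\bar\cL$ and $K_X\simeq K^\lo$. They are rational sections of $\bar\cL-L$ and $K^\lo-K_X$, whose divisors we denote by
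\begin{equation}\label{eq:DA}
D=\sum_Fb_Fd_FF\qquad\text{and}\qquad A=\sum_Fb_Fa_FF,
\end{equation}
respectively.

\section{Slopes at infinity}\label{sec:slopes}

In this section we prove the following statement, which contains Theorem~A.

\begin{thm}\label{thm:main}
Let $(\cX,\cL)$ be a test configuration for $(X,L)$, and $\Phi$ a smooth metric on $\cL$ near $\cX_0$. Then
\begin{equation}\label{eq:slope}
\lim_{s\to+\infty}s^{-1}G(\phi^s)=G^\NA(\cX,\cL)
\end{equation}
for $G=E,I,J,R$. If $\Phi$ is semipositive, the same holds for $G=H,M$.
\end{thm}

With a view to~\S\ref{sec:pairs}, we note that the proof applies to any $\Q$-line bundle $L$ with $V>0$, any smooth metric $\phi_\re$, and any smooth positive volume form $\mu$ on $X$.

\subsection{Bounded convergence}
Let $F^\circ$ be the set of points of $F$ at which both $\cX$ and $\cX_{0,\red}$ are smooth. Since $\cX$ is normal, $F^\circ$ is Zariski open and dense in $F$. Each point of $F^\circ$ is the center of a polydisc in $\cX$ with coordinates $(z_0,z)\in\C\times\C^n$ such that
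\[
\tau=z_0^{b_F}.
\]
We call this a \emph{good chart}. For small $\tau\ne0$, the fiber $\cX_\tau$ meets it in the $b_F$ disjoint \emph{slices} $\{z_0=\zeta\}$ with $\zeta^{b_F}=\tau$. We write $dz=dz_1\wedge\dots\wedge dz_n$, and $|dz|^2$ for Lebesgue measure on a slice.

\begin{lem}\label{lem:conv}
Let $\Theta$ be a smooth real $(n,n)$-form on a neighborhood of $\cX_0$, and $g$ a bounded Borel function on the complement of $\cX_0$ in this neighborhood. Assume that for each $F$ there is $c_F\in\R$ such that
\[
\lim_{y\to x}g(y)=c_F\quad\text{for almost every $x\in F^\circ$ at which $\Theta|_F\neq0$.}
\]
Then
\[
\lim_{\tau\to0}\int_{\cX_\tau}g\,\Theta=\sum_Fb_Fc_F\int_F\Theta.
\]
\end{lem}

\begin{proof}
Embed $\cX$ in $\P^N\times\C$ over $\C$, and let $\Omega$ be the pull-back of the Fubini--Study form. By flatness, $\deg\cX_\tau=\sum_Fb_F\deg F$. In view of~\eqref{eq:lelong}, this reads
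\begin{equation}\label{eq:mass}
\int_{\cX_\tau}\Omega^n=\sum_Fb_F\int_F\Omega^n\qquad(\tau\ne0).
\end{equation}
The function $g$ is bounded, $\cX_0$ is compact, and $\Theta$ extends locally to a smooth form on $\P^N\times\C$. After scaling $\Theta$, we may thus assume that the two measures $\Omega^n\pm g\Theta$ on $\cX_\tau$ are nonnegative for all small $\tau\neq0$.

Consider a good chart along $F$. As $\zeta\to0$, the density of $\Omega^n\pm g\Theta$ on the slice $\{z_0=\zeta\}$ converges, for almost every $z$, to the density of $(\Omega^n\pm c_F\Theta)|_F$. This holds by assumption where $\Theta|_F\ne0$, and by the boundedness of $g$ where $\Theta|_F=0$. In particular, the limit is nonnegative. For a continuous function $\chi\ge0$ with compact support in the chart, Fatou's lemma gives
\[
\liminf_{\tau\to0}\int_{\cX_\tau}\chi\,(\Omega^n\pm g\Theta)\ge b_F\int_F\chi\,(\Omega^n\pm c_F\Theta).
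\]
Let $\chi$ run through a countable partition of unity on the union of all good charts. All terms are nonnegative, so we may sum these inequalities to get
\[
\liminf_{\tau\to0}\int_{\cX_\tau}(\Omega^n\pm g\Theta)\ge\sum_Fb_F\int_F(\Omega^n\pm c_F\Theta).
\]
Now subtract~\eqref{eq:mass}. The two choices of sign give the required bounds on the lower and upper limits of $\int_{\cX_\tau}g\Theta$.
\end{proof}

\subsection{The integrands}
We regard
\[
s=\log|\tau|^{-1},\qquad u=\Phi-\phi_\re,\qquad f=\frac{V^{-1}(dd^c\Phi)^n|_{\cX_\tau}}{\mu}
\]
as functions on $\{0<|\tau|\ll1\}\subset\cX$.

\begin{lem}\label{lem:int}
There is a constant $C$ with the following properties.
\begin{itemize}
\item[(i)] We have $|u|\le Cs$. Near each point of $F^\circ$, $u=d_Fs+O(1)$.
\item[(ii)] Assume that $\Phi$ is semipositive. Then $0\le f\le e^{Cs}$. Near each point of $F^\circ$ at which $(dd^c\Phi)^n|_F\ne0$, we have $\frac12\log f=a_Fs+O(1)$. Moreover, $a_F\ge0$.
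\end{itemize}
\end{lem}

\begin{proof}
By compactness, it is enough to argue near a point $x\in\cX_0$. Let $\cU\subset\C^N$ be a small affine Zariski neighborhood of $x$, with coordinates $w_1,\dots,w_N$. Since $\cO(\cU\setminus\cX_0)=\cO(\cU)[\tau^{-1}]$,
\begin{equation}\label{eq:growth}
\text{each regular function on $\cU\setminus\cX_0$ is $O(e^{ks})$ near $x$, for some $k$.}
\end{equation}

(i) Take $m$ sufficiently divisible, and generators $\sigma$ of $mL$ and $\sigma'$ of $m\cL$ on $\cU$. Then $\sigma=h\sigma'$ away from $\cX_0$, where $h$ is an equation of $mD$. Comparing the lengths of $\sigma$ in the two metrics, we find
\[
u=-m^{-1}\log|h|+O(1)\quad\text{near $x$.}
\]
The first claim follows from~\eqref{eq:growth}, applied to $h$ and $1/h$. The second holds because $h$ is a unit times $z_0^{mb_Fd_F}$ in a good chart.

(ii) Let $\eta$ be an algebraic generator of $K_X$ on a Zariski neighborhood of $p(x)$, which we may assume to contain $p(\cU)$. Then $\mu\asymp|\eta|^2$ near $p(x)$. For each multi-index $\alpha$ of length $n$, the restriction of $dw_{\alpha_1}\wedge\dots\wedge dw_{\alpha_n}$ to the fibers equals $h_\alpha\eta$, with $h_\alpha$ regular on $\cU\setminus\cX_0$. Near $x$, the form $dd^c\Phi\geq0$ is bounded by a multiple of $i\sum_jdw_j\wedge d\bar w_j$. Hence $f=O(\sum_\alpha|h_\alpha|^2)$, and the first claim follows from~\eqref{eq:growth}.

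Now let $x\in F^\circ$. In a good chart, $K^\lo$ is generated by $(\frac{dz_0}{z_0}\wedge dz)/\frac{d\tau}{\tau}$, which restricts to $b_F^{-1}dz$ on the slices. By the definition of $A$, the restriction of $\eta$ to the slices is therefore $z_0^{b_Fa_F}dz$ times a holomorphic unit in $(z_0,z)$. Thus
\begin{equation}\label{eq:mu}
\mu\asymp e^{-2a_Fs}|dz|^2\quad\text{on the slices near $x$.}
\end{equation}
Each slice is an open subset of $\cX_\tau\simeq X$, and $\mu(X)<\infty$, so $a_F\ge0$. If $(dd^c\Phi)^n|_F$ does not vanish at $x$, then $(dd^c\Phi)^n\asymp|dz|^2$ on the slices near $x$, by continuity. Hence $f\asymp e^{2a_Fs}$ there.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\Theta$ be the product of the curvature forms of smooth metrics on $\Q$-line bundles $\cL_1,\dots,\cL_n$ near $\cX_0$. By Lemma~\ref{lem:int}(i), we may apply Lemma~\ref{lem:conv} to $g=u/s$, with $c_F=d_F$. Together with~\eqref{eq:lelong}, this gives
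\begin{equation}\label{eq:mixed}
\lim_{\tau\to0}\frac1s\int_{\cX_\tau}u\,\Theta=\sum_Fb_Fd_F\int_F\Theta=(D\cdot\cL_1\cdots\cL_n).
\end{equation}
Every integral in the definitions of $E$, $I$, $J$ and $R$ is of this form, the factors of $\Theta$ being among $dd^c\Phi$, $\om$ and $\theta$. On $\bar\cX$ we have $D=\bar\cL-L$, and $(L^{n+1})=(K_X\cdot L^n)=0$ because $\dim X=n$. Hence $(D\cdot L^n)=(\bar\cL\cdot L^n)$, and by telescoping
\[
\sum_{j=0}^n(D\cdot\bar\cL^j\cdot L^{n-j})=(\bar\cL^{n+1}),\qquad
\sum_{j=0}^{n-1}(D\cdot K_X\cdot\bar\cL^j\cdot L^{n-1-j})=(K_X\cdot\bar\cL^n).
\]
This proves~\eqref{eq:slope} for $E$, $I$, $J$ and $R$.

Assume now that $\Phi$ is semipositive, and put
\[
g=\frac{\log^+f}{2s},\qquad\Theta=V^{-1}(dd^c\Phi)^n.
\]
Since $-1/e\le t\log t\le0$ for $0\le t\le1$, we have
\begin{equation}\label{eq:trunc}
\Bigl|H(\phi^s)-s\int_{\cX_\tau}g\,\Theta\Bigr|\le\frac{\mu(X)}{2e}\qquad(\tau=e^{-s}).
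\end{equation}
By Lemma~\ref{lem:int}(ii), the function $g$ is bounded and satisfies the hypothesis of Lemma~\ref{lem:conv} with $c_F=\max\{a_F,0\}=a_F$. Therefore
\[
\lim_{s\to+\infty}\frac{H(\phi^s)}s=\frac1V\sum_Fb_Fa_F(\cL^n\cdot F)=\frac{(A\cdot\bar\cL^n)}V=H^\NA(\cX,\cL).
\]
The formula for $M=H+R+\bar SE$ follows.\qed

\subsection{Proof of Corollary~B}
Let $(\cX,\cL)$ be any normal ample test configuration. A multiple of $\cL$ embeds $\cX$ in some $\P^N\times\C$, and the Fubini--Study metric induces a smooth semipositive metric $\Phi$ on $\cL$ whose ray lies in $\cH$. Theorem~\ref{thm:main} turns $M\ge\delta J-C$ into $M^\NA\ge\delta J^\NA$. By the formula of Wang and Odaka~\cite{Wan12,Oda13}, normalized as in~\cite{BHJ17}, we have $\DF=V^{-1}(K_{\bar\cX/\P^1}\cdot\bar\cL^n)+\bar SE^\NA$. The projection formula then gives
\[
\DF-M^\NA=V^{-1}\bigl((\cX_0-\cX_{0,\red})\cdot\cL^n\bigr)\ge0,
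\]
and the corollary follows.\qed

\section{The case of pairs}\label{sec:pairs}

In this section we prove the logarithmic version of Theorem~\ref{thm:main}. The only new feature is that the density in the entropy may be unbounded on each fiber, so that it must also be truncated from above.

\subsection{Statement}
Let $X$ be a normal projective variety, $L$ a big and nef $\Q$-line bundle, and $B$ a $\Q$-divisor, not necessarily effective, such that $K_X+B$ is $\Q$-Cartier. Choose smooth metrics $\phi_\re$ on $L$ and $\psi_\re$ on $K_X+B$. The latter defines a measure $\mu_B=e^{2(\psi_\re-\phi_B)}$ on the regular locus of $X\setminus B$, where $\phi_B$ is the canonical singular metric on $\cO(B)$. The pair $(X,B)$ is \emph{subklt} if, on a log resolution $q\colon X'\to X$, the divisor $B'$ defined by $K_{X'}+B'=q^*(K_X+B)$ and $q_*B'=B$ has coefficients $<1$.

The functionals $E$, $I$, $J$ are defined as in~\S\ref{sec:func}. So are $R_B$, $H_B$, $M_B$, with $\theta$, $\mu$, $K_X$ replaced by $dd^c\psi_\re$, $\mu_B$, $K_X+B$. The non-Archimedean functionals are given by the formulas of~\S\ref{sec:tc}, with $K_X$ and $K^\lo$ replaced by $K_X+B$ and $K^\lo+\bar\cB$. Here $\bar\cB$ is the componentwise closure of $B\times\C^*$ in $\bar\cX$.

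\begin{thm}\label{thm:log}
Let $(\cX,\cL)$ be a test configuration for $(X,L)$, and $\Phi$ a smooth metric on $\cL$ near $\cX_0$. Then~\eqref{eq:slope} holds for $G=E,I,J,R_B$. If $(X,B)$ is subklt and $\Phi$ is semipositive, it also holds for $G=H_B,M_B$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:log}}
We first replace $(X,B)$ with a log resolution $(X',B')$, and $\cX$ with the normalization $\cX'$ of the closure of $X'\times\C^*$ in $\cX\times X'$, pulling back all line bundles and metrics. The Archimedean functionals do not change, since they are integrals over a dense Zariski open set. Neither do the non-Archimedean ones, by the projection formula: the class $K^\lo+\bar\cB'$ on $\bar\cX'$ pushes forward to $K^\lo+\bar\cB$.

We may thus assume that $X$ is smooth and that $B=\sum_i\beta_iB_i$ has simple normal crossing support. The assertions for $E$, $I$, $J$ and $R_B$ follow from~\eqref{eq:mixed} by the same telescoping as before, with $K_X+B$ in place of $K_X$. It remains to treat $H_B$, assuming that all $\beta_i<1$ and that $\Phi$ is semipositive.

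Fix a smooth positive volume form $\mu$, and write $\mu_B=e^{-2\gamma}\mu$. Locally on $X$ we have $\gamma=\sum_i\beta_i\log|\sigma_i|+O(1)$, where $\sigma_i$ is an equation of $B_i$. Hence $\mu_B(X)<\infty$, and $e^{2\e\gamma}\in L^1(\mu)$ for some $\e>0$. With $f$ as in Lemma~\ref{lem:int}, the density of $\Theta=V^{-1}(dd^c\Phi)^n$ with respect to $\mu_B$ on the fibers is $f_B=fe^{2\gamma}$.

Write $p^*B=\bar\cB+\sum_Fb_Fm_FF$ and put $c_F=a_F-m_F$. By~\eqref{eq:DA},
\begin{equation}\label{eq:HB}
H_B^\NA(\cX,\cL)=V^{-1}\sum_Fb_Fc_F(\cL^n\cdot F).
\end{equation}
Almost every point $x\in F^\circ$ lies outside the support of $\bar\cB$, and near such a point $\gamma=-m_Fs+O(1)$. By~\eqref{eq:mu}, we have $\mu_B\asymp e^{-2c_Fs}|dz|^2$ on the slices near $x$. Since $\mu_B(X)<\infty$, it follows that $c_F\ge0$. If in addition $\Theta|_F\ne0$ at $x$, then Lemma~\ref{lem:int}(ii) gives $\frac12\log f_B=c_Fs+O(1)$ near $x$.

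The bound $f\le e^{Cs}$ allows us to choose a constant $T\ge\max_Fc_F$ such that
\begin{equation}\label{eq:moment}
\int_{\cX_\tau}f_B^\e\,\Theta=\int_{\cX_\tau}f^{1+\e}e^{2\e\gamma}\mu\le e^{2\e Ts}\qquad\text{for $s\gg0$.}
\end{equation}
Put $g=\min\{T,(2s)^{-1}\log^+f_B\}$, extended by zero on the support of $\bar\cB$. Then
\[
0\le\tfrac12\log^+f_B-sg=\tfrac12\log^+\bigl(e^{-2Ts}f_B\bigr)\le\frac1{2\e}e^{-2\e Ts}f_B^\e.
\]
Integrate against $\Theta$, using~\eqref{eq:moment}, and discard the negative part of $\log f_B$ as in~\eqref{eq:trunc}. We find that $H_B(\phi^s)$ is finite, and that
\[
\Bigl|H_B(\phi^s)-s\int_{\cX_\tau}g\,\Theta\Bigr|\le\frac1{2\e}+\frac{\mu_B(X)}{2e}\qquad(\tau=e^{-s}).
\]
Lemma~\ref{lem:conv} applies to $g$ with the constants $c_F$. By~\eqref{eq:HB}, it gives~\eqref{eq:slope} for $H_B$, and hence for $M_B$.\qed

\end{document}
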